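\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor,ytableau}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SYT}{\mathcal{SYT}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\RPP}{\mathcal{RPP}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\rk}{rk}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title[Barely set-valued tableaux by bumping]{A short proof of the $q$-enumeration of barely set-valued tableaux and plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

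\begin{document}

\begin{abstract}
Hopkins, Lazar, and Linusson found product formulas that $q$-count barely set-valued tableaux and plane partitions of rectangular shape. We derive these formulas from two short lemmas. The first recognizes their comajor index as the ordinary comajor index of a labeled poset. The second bumps the extra entry down the rows until it lands in a new box, after which the classical hook formulas apply. The same argument $q$-counts barely set-valued tableaux of every shape. In a separate section we give a uniform proof of the extension to minuscule posets.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Fix a partition $\lambda$ of $n$, drawn in English notation, and write $\SYT(\lambda)$ for its set of standard Young tableaux. An entry $i$ of $T\in\SYT(\lambda)$ is a \dfn{(natural) descent} if the row of $i+1$ lies above the row of $i$. The \dfn{comajor index} $\comaj(T)$ is the sum of $n-i$ over all descents $i$. Put $[k]_q\coloneqq(1-q^k)/(1-q)$ and $[k]_q!\coloneqq[1]_q\cdots[k]_q$, and let $h(u)$ be the hook length of a box~$u$. Stanley's \dfn{$q$-hook length formula} (see \cite[Theorem~7.22.1]{EC2} and \eqref{eqn:stanley} below) reads
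\begin{equation}\label{eqn:hook}
f^\lambda(q)\coloneqq\sum_{T\in\SYT(\lambda)}q^{\comaj(T)}=\frac{[n]_q!}{\prod_{u\in\lambda}[h(u)]_q}.
\end{equation}

Set-valued tableaux, in which a box may hold several numbers, come from Buch's work on $K$-theory~\cite{Buch}. We only need the case of one extra number. A \dfn{standard barely set-valued tableau} of shape $\lambda$ places each of $1,\ldots,n+1$ in a box, so that one box (the \dfn{double box}) gets two numbers and all other boxes get one. Each number must be smaller than those in the boxes to its right and below it. These tableaux form the set $\SYT^{+1}(\lambda)$.

For the rectangle $a\times b\coloneqq(b^a)$, Chan, L\'opez Mart\'in, Pflueger, and Teixidor i Bigas~\cite{CLPT} obtained a product formula for their number while computing the genera of Brill--Noether curves. Other shapes were treated in~\cite{CHHM,RTY}. Hopkins, Lazar, and Linusson~\cite{HLL} then discovered $q$-analogs of the formula for the rectangle. Our purpose is to give a much shorter proof of those $q$-analogs.

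\subsection{Tableaux}

For $S\in\SYT^{+1}(\lambda)$, let $i_*$ be the larger number in the double box and $r_*(S)$ the row of that box. Following~\cite{HLL}, declare that $i_*$ is a descent of $S$ and that $i_*-1$ is not. Any other $i\le n$ is a descent when the row of $i+1$ lies above the row of $i$. Let $\comaj^{+1}(S)$ be the sum of $n+1-i$ over all descents $i$.

\begin{thm}[{\cite[Theorem~1.1 and Remark~1.3]{HLL}}]\label{thm:syt}
For all $a,b\ge1$,
\begin{align*}
\sum_{S\in\SYT^{+1}(a\times b)}q^{\comaj^{+1}(S)}
&=\frac{[a]_q[b]_q}{[a+b]_q}\,[ab+1]_q\,f^{a\times b}(q)\\
&=\frac{[a]_q[b]_q}{[a+b]_q}\,[ab+1]_q!\prod_{i=0}^{a-1}\frac{[i]_q!}{[b+i]_q!}.
\end{align*}
For $1\le r\le a$, the tableaux with double box in row $r$ contribute $q^{a-r}/[a]_q$ times this total.
\end{thm}

Our proof gives a formula for every shape at no extra cost. Let $\lambda+e_i$ be $\lambda$ with one box appended to row $i$, and set $f^{\lambda+e_i}(q)\coloneqq0$ if this is not a partition.

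\begin{thm}\label{thm:all}
For every partition $\lambda$ and every $r\ge1$,
\[
\sum_{\substack{S\in\SYT^{+1}(\lambda)\\ r_*(S)=r}}q^{\comaj^{+1}(S)}=\sum_{i>r}q^{i-r-1}f^{\lambda+e_i}(q).
\]
\end{thm}

For a rectangle the right-hand side has a single nonzero term. This explains why Theorem~\ref{thm:syt} is a product formula: its left-hand side is just $[a]_q\,f^{(b^a,1)}(q)$.

\begin{example}
The eight tableaux in $\SYT^{+1}((2,1))$ are shown below with their values of $\comaj^{+1}$.
\ytableausetup{boxsize=1.7em}
\[
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccc|ccc}
\begin{ytableau}1&2{,}4\\3\end{ytableau}&
\begin{ytableau}1&2{,}3\\4\end{ytableau}&
\begin{ytableau}1&3{,}4\\2\end{ytableau}&
\begin{ytableau}1{,}2&3\\4\end{ytableau}&
\begin{ytableau}1{,}2&4\\3\end{ytableau}&
\begin{ytableau}1&2\\3{,}4\end{ytableau}&
\begin{ytableau}1&4\\2{,}3\end{ytableau}&
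\begin{ytableau}1&3\\2{,}4\end{ytableau}\\
0&1&2&2&3&0&1&2
\end{array}
\]
Here $f^{(2,2)}(q)=1+q^2$ and $f^{(2,1,1)}(q)=1+q+q^2$. The first group gives $f^{(2,2)}(q)+qf^{(2,1,1)}(q)$ and the second gives $f^{(2,1,1)}(q)$, as Theorem~\ref{thm:all} predicts.
\end{example}

\subsection{Plane partitions}

Let $\PP_m(a\times b)$ be the set of fillings of $a\times b$ by numbers from $\{0,\ldots,m\}$ that weakly decrease along rows and down columns. Define $\PP^{+1}_m(a\times b)$ in the same way, but with exactly one box holding two distinct numbers. The \dfn{size} $|\cdot|$ of a filling is the sum of all the numbers in it.

\begin{thm}[{\cite[Theorem~1.4 and \S4]{HLL}}]\label{thm:pp}
For all $a,b,m\ge1$,
\begin{align*}
\sum_{\tau\in\PP^{+1}_m(a\times b)}q^{|\tau|-1}
&=\frac{[a]_q[b]_q}{[a+b]_q}\,[m]_q\sum_{\pi\in\PP_m(a\times b)}q^{|\pi|}\\
&=\frac{[a]_q[b]_q}{[a+b]_q}\,[m]_q\prod_{i=1}^a\prod_{j=1}^b\frac{[i+j+m-1]_q}{[i+j-1]_q}.
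\end{align*}
For $1\le r\le a$, the fillings with double box in row $r$ contribute $q^{r-1}/[a]_q$ times this total.
\end{thm}

\subsection{Outline of proof}

The proof in~\cite{HLL} builds probability distributions on order ideals and shows that one family of them is $q$-toggle-symmetric. It reaches standard tableaux through a $q$-binomial expansion and a limit $m\to\infty$. It then evaluates an expectation using a theorem of Defant, Hopkins, Poznanovi\'c, and Propp~\cite{DHPP}. The later paper~\cite{LL} extends the statistic to more extra entries, again by probabilistic reasoning.

We replace all of this by two steps. First, we split the double box into two elements and give the upper one the largest label. This turns $\comaj^{+1}$ into an ordinary comajor index, so Stanley's theory of $(P,\omega)$-partitions takes us directly to reverse plane partitions. Second, in a reverse plane partition we bump the extra entry from row to row. Each bump lowers the size by exactly one, and the process ends with an ordinary reverse plane partition having one more box. The only other inputs are the classical hook formulas, which \cite{HLL} also uses. Even these are needed only for the final products (Remark~\ref{rem:nohook}).

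The bumping is not new. After adding $i$ to the entries in row $i$, it becomes Buch's \dfn{uncrowding} of set-valued tableaux~\cite[\S6]{Buch}; see also~\cite{Lenart} and the row-refined version in~\cite{CP}. The closest earlier argument is that of Reiner, Tenner, and Yong~\cite{RTY}. They used uncrowding to prove the $q=1$ case of Theorem~\ref{thm:all}, summed over $r$, and they also treated bounded fillings of rectangles at $q=1$. What we add is the labeling in the first step, and the observation that uncrowding keeps track of $q$ when it is applied after that step. We have not found Theorem~\ref{thm:all} in the literature for general $q$.

Section~\ref{sec:lemmas} contains the two lemmas, and Section~\ref{sec:proofs} deduces the three theorems. Section~\ref{sec:minuscule}, which is not needed for them, treats minuscule posets. Section~\ref{sec:final} comments on bijective proofs.

\section{Barely set-valued fillings}\label{sec:lemmas}

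All generating functions are formal power series in $q$. We write $(q)_N\coloneqq(1-q)\cdots(1-q^N)$, and we allow $m=\infty$, with $[\infty]_q\coloneqq1/(1-q)$.

\subsection{Background on posets}

Let $Q$ be a poset with $N$ elements, labeled by an arbitrary bijection $\omega\colon Q\to\{1,\ldots,N\}$. A descent of a linear extension $T=(x_1,\ldots,x_N)$ is an index $i$ with $\omega(x_i)>\omega(x_{i+1})$, and $\comaj(T)$ is the sum of $N-i$ over the descents. Stanley's formula~\cite[\S3.15]{EC1}, in its order-preserving form, is
\begin{equation}\label{eqn:stanley}
\sum_{T}q^{\comaj(T)}=(q)_N\sum_\sigma q^{|\sigma|}.
\end{equation}
Here $T$ runs over the linear extensions of $Q$, and $\sigma$ runs over the order-preserving maps $Q\to\N=\{0,1,\ldots\}$ such that $\sigma(x)<\sigma(y)$ whenever $x<y$ and $\omega(x)>\omega(y)$.

We recall the reason. Sorting $Q$ by the value of $\sigma$, with ties broken by label, produces a linear extension $T$. The maps that produce a given $T$ are those that increase weakly along $T$, and strictly at its descents. For each descent $i$, subtract $1$ from the last $N-i$ values. What remains is an arbitrary weakly increasing sequence in $\N^N$, and these have generating function $1/(q)_N$.

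Now let $P$ be a poset with $n$ elements and a \dfn{natural} (order-preserving) labeling. Let $\Lin(P)$ be its set of linear extensions, and $\RPP_m(P)$ its set of order-preserving maps to $\N$ with values at most $m$. In the barely set-valued versions $\Lin^{+1}(P)$ and $\RPP^{+1}_m(P)$, one element $p_*$ receives two distinct numbers, and both must satisfy the inequalities with all other elements. An element of $\Lin^{+1}(P)$ uses each of $1,\ldots,n+1$ once. Its $\comaj^{+1}$ is defined as in Section~\ref{sec:intro}, with ``higher row'' replaced by ``smaller label.''

We view a shape $\lambda$ as the poset of its boxes, increasing to the right and downward, and labeled row by row from the top. Then $\Lin(\lambda)=\SYT(\lambda)$ and $\Lin^{+1}(\lambda)=\SYT^{+1}(\lambda)$, with the statistics of Section~\ref{sec:intro}. The elements of $\RPP_m(\lambda)$ are \dfn{reverse plane partitions}.

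\subsection{Splitting the double box}

\begin{lemma}\label{lem:split}
For every $p\in P$,
\[
\sum_{\substack{S\in\Lin^{+1}(P)\\ p_*(S)=p}}q^{\comaj^{+1}(S)}
=(q)_{n+1}\sum_{\substack{\tau\in\RPP^{+1}_\infty(P)\\ p_*(\tau)=p}}q^{|\tau|-1}.
\]
\end{lemma}

\begin{proof}
Form $Q$ from $P$ by replacing $p$ with a two-element chain $p<p'$, and give $p'$ the label $n+1$. We claim that the lemma is \eqref{eqn:stanley} for $Q$.

The linear extensions of $Q$ are the fillings $S$ on the left, with $i_*$ the position of $p'$. Since $p'$ has the largest label, $i_*-1$ is not a descent and $i_*$ is one. (If $i_*=n+1$ it is not, but then it contributes $0$ to $\comaj^{+1}$.) So $\comaj$ on $Q$ is $\comaj^{+1}$.

The only strict inequalities imposed on $\sigma$ are $\sigma(p')<\sigma(x)$ for $x>p'$. Thus $\sigma$ consists of a map $\pi\in\RPP_\infty(P)$ and a number $k=\sigma(p')$ with $\pi(p)\le k<\pi(x)$ for all $x>p$. Writing $k+1$ next to $\pi(p)$ gives each $\tau$ on the right exactly once, and $|\sigma|=|\tau|-1$.
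\end{proof}

\subsection{Bumping the extra entry}

Fix $\lambda$ and $1\le m\le\infty$, and define
\[
B_r\coloneqq\sum_\tau q^{|\tau|-1},\qquad A_i\coloneqq\sum_\rho q^{|\rho|}.
\]
The first sum is over the $\tau\in\RPP^{+1}_m(\lambda)$ with double box in row $r$. The second is over the $\rho\in\RPP_m(\lambda+e_i)$ whose entry in the new box is less than $m$; it is $0$ if $\lambda+e_i$ is not a partition.

\begin{lemma}\label{lem:bump}
For every $r\ge1$ we have $B_r=qB_{r+1}+A_{r+1}$. Hence
\[
B_r=\sum_{i>r}q^{i-r-1}A_i.
\]
\end{lemma}

\begin{proof}
Consider pairs $(\pi,k)$ with $\pi\in\RPP_m(\lambda)$ and $0\le k<m$, weighted by $q^{|\pi|+k}$. The boxes where $\pi\le k$ form a Young diagram $\mu\subseteq\lambda$. We compute the total weight of the pairs with $\mu_r>\mu_{r+1}$ in two ways.

(i) Write $k+1$ in a box $u$ of row $r$, as the larger of two numbers. This is legal exactly when $\pi(u)\le k$ and all entries to the right of and below $u$ exceed $k$, that is, when $u$ is a removable corner of $\mu$. Row $r$ has one such box if $\mu_r>\mu_{r+1}$, and none otherwise. Erasing the larger number recovers the pair, so each filling counted by $B_r$ arises exactly once. Its size is $|\pi|+k+1$, so the total weight is $B_r$.

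(ii) Write $k$ in a box $v$ of row $r+1$, either as the smaller of two numbers (if $v\in\lambda$) or alone (if $v\notin\lambda$). This gives a legal filling of $\lambda$ or of $\lambda+e_{r+1}$ exactly when $v\notin\mu$ and all boxes to the left of and above $v$ lie in $\mu$, that is, when $v$ is an addable corner of $\mu$. Row $r+1$ has one such box if $\mu_r>\mu_{r+1}$, and none otherwise. Erasing the number we wrote recovers the pair, so each filling counted by $B_{r+1}$ or $A_{r+1}$ arises exactly once. Its size is $|\pi|+k$, so the total weight is $qB_{r+1}+A_{r+1}$.

The second formula follows by iteration, because $B_r=0$ for large $r$.
\end{proof}

\begin{example}
The bijection in the proof removes the larger number from the double box, lowers it by one, and puts it in the next row. It joins the leftmost entry that exceeds it, or starts a new box if there is no such entry:
\[
\begin{ytableau}0&*(yellow)1{,}3&4\\1&3&4\\1&5&5\end{ytableau}
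\ \to\
\begin{ytableau}0&1&4\\1&*(yellow)2{,}3&4\\1&5&5\end{ytableau}
\ \to\
\begin{ytableau}0&1&4\\1&2&4\\1&*(yellow)2{,}5&5\end{ytableau}
\ \to\
\begin{ytableau}0&1&4\\1&2&4\\1&2&5\\ *(yellow)4\end{ytableau}
\]
The sizes are $27$, $26$, $25$, and $24$.
\end{example}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $m=\infty$ and multiply the second formula of Lemma~\ref{lem:bump} by $(q)_{n+1}$. By Lemma~\ref{lem:split}, $(q)_{n+1}B_r$ is the left-hand side of the theorem. By \eqref{eqn:stanley}, $(q)_{n+1}A_i=f^{\lambda+e_i}(q)$.
\end{proof}

For the rest of this section $\lambda=a\times b$. The only box that can be added below the first row is $(a+1,1)$, and it gives the shape $\nu\coloneqq(b^a,1)$. This box has hook length $1$. It changes the hook lengths above it from $b,\ldots,a+b-1$ to $b+1,\ldots,a+b$, and affects no others. Therefore
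\begin{equation}\label{eqn:ratio}
\prod_{u\in\nu}\frac1{[h(u)]_q}=\frac{[b]_q}{[a+b]_q}\prod_{u\in\lambda}\frac1{[h(u)]_q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:syt}]
By Theorem~\ref{thm:all}, \eqref{eqn:hook}, and \eqref{eqn:ratio}, row $r$ contributes
\[
q^{a-r}f^\nu(q)=q^{a-r}\,\frac{[b]_q}{[a+b]_q}\,[ab+1]_q\,f^\lambda(q).
\]
Summing over $1\le r\le a$ gives the first equality. The second is \eqref{eqn:hook}, since the row of $\lambda$ with $i$ rows below it has hook lengths $i+1,\ldots,i+b$.
\end{proof}

For Theorem~\ref{thm:pp} we use the \dfn{hook content formula}~\cite[Theorem~7.21.2]{EC2}. Subtracting $i$ from the entries in row $i$ of a semistandard tableau puts it in the following form. If a shape $\eta$ has at most $d$ rows, then the reverse plane partitions of shape $\eta$ with entries at most $d-i$ in each row $i$ have size generating function
\begin{equation}\label{eqn:content}
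\prod_{(i,j)\in\eta}\frac{[d+j-i]_q}{[h(i,j)]_q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
Rotation by $180^\circ$ turns plane partitions into reverse plane partitions and exchanges rows $r$ and $a+1-r$. So we may work with $\RPP_m(\lambda)$. Call its size generating function $M$.

Take $d=a+m$. For $\eta=\lambda$, the product \eqref{eqn:content} equals $M$; this is MacMahon's double product in the theorem. For $\eta=\nu$ it equals $A_{a+1}$. The new box supplies the numerator $[m]_q$, so Lemma~\ref{lem:bump} and \eqref{eqn:ratio} give
\[
B_r=q^{a-r}A_{a+1}=q^{a-r}\,\frac{[b]_q}{[a+b]_q}\,[m]_q\,M.
\]
Now sum over $1\le r\le a$.
\end{proof}

\begin{remark}\label{rem:nohook}
The first equalities in Theorems~\ref{thm:syt} and~\ref{thm:pp} can be proved with no hook formula at all. Let $1\le m\le\infty$ and $B\coloneqq B_1+\cdots+B_a$. Lemma~\ref{lem:bump} gives $B=[a]_qA_{a+1}$, and transposing gives $B=[b]_qA_1$. Every diagram $\mu$ has exactly one addable corner in row $1$. So count~(ii), applied to row $1$ and to all pairs $(\pi,k)$, gives
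\[
[m]_qM=qB_1+A_1=q^aA_{a+1}+A_1.
\]
Multiplying by $[a]_q[b]_q$, we obtain
\begin{equation}\label{eqn:bij}
[a]_q[b]_q[m]_q\,M=\bigl(q^a[b]_q+[a]_q\bigr)B=[a+b]_q\,B.
\end{equation}
For finite $m$ this is the first equality of Theorem~\ref{thm:pp}. For $m=\infty$, multiply by $(q)_{ab+1}$ and use Lemma~\ref{lem:split} and \eqref{eqn:stanley} to get that of Theorem~\ref{thm:syt}. This comparison of rows with columns parallels the treatment of the rectangle in~\cite[\S5]{DHPP}.
\end{remark}

\section{Minuscule posets}\label{sec:minuscule}

The formulas for the rectangle were extended in~\cite{HLL} to all (connected) minuscule posets, a family that includes the shifted staircases. These posets are graded and self-dual~\cite{Proctor}. We write $\rk$ for the rank function, with minimum value $0$ and maximum value $R$.

\begin{thm}[{\cite[\S5]{HLL}}]\label{thm:minuscule}
Let $P$ be a minuscule poset with $n$ elements, and put $C\coloneqq\sum_{p\in P}q^{\rk(p)}/[R+2]_q$. Then, for all $m\ge1$,
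\begin{align*}
\sum_{\tau\in\RPP^{+1}_m(P)}q^{|\tau|-1}&=C\,[m]_q\sum_{\pi\in\RPP_m(P)}q^{|\pi|},\\
\sum_{S\in\Lin^{+1}(P)}q^{\comaj^{+1}(S)}&=C\,[n+1]_q\sum_{T\in\Lin(P)}q^{\comaj(T)}.
\end{align*}
\end{thm}

Here we keep the toggle framework of~\cite{CHHM,HLL}, and simplify its main input. That input is Proposition~\ref{prop:toggle} below, which was proved in~\cite{DHPP} by going through the classification. Our proof is uniform. For $q=1$, a different uniform proof is due to Rush~\cite{Rush}.

Given an order ideal $I$, call $p$ \dfn{addable} if it is minimal in $P\setminus I$, and \dfn{removable} if it is maximal in $I$. Let $\T^+_p(I)$ and $\T^-_p(I)$ be the indicators of these two conditions. We need the standard coloring $\kappa\colon P\to\Delta$ of a minuscule poset by the nodes of a simply laced Dynkin diagram~\cite{Proctor,Stembridge}. With $w_i(I)\coloneqq\sum_{\kappa(p)=i}\bigl(\T^+_p(I)-\T^-_p(I)\bigr)$, it has these properties:
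\begin{itemize}
\item[(H1)] Elements of the same color are comparable.
\item[(H2)] Adding an element of color $i$ to an order ideal lowers $w_i$ by $2$, raises $w_j$ by $1$ for each neighbor $j\sim i$, and leaves the other $w_j$ unchanged.
\end{itemize}
Indeed, $w_i(I)$ is the pairing of the weight attached to $I$ with the $i$th simple coroot, and adding an element of color $i$ subtracts the $i$th simple root from that weight. See \cite[\S2 and Lemma~3.2]{Rush} for these facts.

\begin{prop}[{\cite[Theorem~5.16]{DHPP}}]\label{prop:toggle}
There are $c,c_p\in\Z[[q]]$ such that, as functions on the order ideals of $P$,
\begin{equation}\label{eqn:toggle}
\sum_{p\in P}\T^-_p=c+\sum_{p\in P}c_p\,(\T^+_p-q\T^-_p).
\end{equation}
\end{prop}

\begin{proof}
Borrowing a notion from Auslander--Reiten theory~\cite{Gabriel} (which is applied to minuscule posets in~\cite{GPT}), call $F\colon\Delta\times\Z\to\Z[[q]]$ \dfn{additive} if, for all $i$ and $s$,
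\begin{equation}\label{eqn:mesh}
F(i,s-1)+F(i,s+1)=\sum_{j\sim i}F(j,s).
\end{equation}

First we show that, for additive $F$, the function
\[
\Phi\coloneqq\sum_{p\in P}\Bigl(F\bigl(\kappa(p),\rk(p)-1\bigr)\,\T^+_p-F\bigl(\kappa(p),\rk(p)+1\bigr)\,\T^-_p\Bigr)
\]
is constant. Add an element $p$ of color $i$ and rank $s$ to an order ideal. Then $p$ turns from addable to removable, which lowers $\Phi$ by $F(i,s-1)+F(i,s+1)$ and lowers $w_i$ by $2$. The only other possible events are that some $p'$ covering $p$ becomes addable, or that some $p'$ covered by $p$ stops being removable. Each such event raises $\Phi$ by $F(\kappa(p'),s)$ and raises $w_{\kappa(p')}$ by $1$. By (H2) there is exactly one event for each color $j\sim i$, and there are no others. So $\Phi$ is unchanged, by \eqref{eqn:mesh}.

Next we construct an additive $G$ with $G(\kappa(p),\rk(p))=1$ for all $p$. For $-1\le s\le R+1$, let $G(i,s)$ be the number of elements of color $i$ and rank $s$, which is $0$ or $1$ by (H1). For $0\le s\le R+1$, let $I_s$ be the set of elements of rank less than $s$. Its addable elements are those of rank $s$ and its removable elements are those of rank $s-1$, so $w_i(I_s)=G(i,s)-G(i,s-1)$. For $0\le s\le R$, comparing $I_s$ with $I_{s+1}$ by (H2) gives
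\[
G(i,s+1)-2G(i,s)+G(i,s-1)=-2G(i,s)+\sum_{j\sim i}G(j,s).
\]
This is \eqref{eqn:mesh} for $0\le s\le R$. Extend $G$ to all $s$ by using \eqref{eqn:mesh} as a recurrence.

Finally, $F(i,s)\coloneqq\sum_{k\ge0}q^k\,G(i,s-1-2k)$ is additive, and it satisfies $F(i,s+1)=G(i,s)+qF(i,s-1)$. With $c_p\coloneqq F(\kappa(p),\rk(p)-1)$ we therefore have $\Phi=\sum_pc_p(\T^+_p-q\T^-_p)-\sum_p\T^-_p$. Take $c\coloneqq-\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minuscule}]
As in~\cite{HLL}, we sum \eqref{eqn:toggle} with two systems of weights. Each one cancels every term $\T^+_p-q\T^-_p$.

First sum over the ideals $I_s$, with weights $q^{R+1-s}$. Then $\T^-_p$ sums to $q^{R-\rk(p)}$ and $\T^+_p$ sums to $q^{R+1-\rk(p)}$. Hence $c\,[R+2]_q=\sum_pq^{R-\rk(p)}$, and self-duality gives $c=C$.

Next let $1\le m\le\infty$. Sum over the ideals $I=\{x:\pi(x)\le k\}$ for $\pi\in\RPP_m(P)$ and $0\le k<m$, with weights $q^{|\pi|+k}$. As in Lemma~\ref{lem:bump}, we may write $k+1$ at $p$ as the larger of two numbers exactly when $p$ is removable, and $k$ as the smaller of two exactly when $p$ is addable. So $\T^-_p$ sums to $\sum_{p_*(\tau)=p}q^{|\tau|-1}$, and $\T^+_p$ sums to $q$ times this. The first formula follows. For the second, take $m=\infty$, multiply by $(q)_{n+1}$, and apply Lemma~\ref{lem:split} and \eqref{eqn:stanley}.
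\end{proof}

\section{Final remarks}\label{sec:final}

\begin{remark}
Hopkins, Lazar, and Linusson ask for bijective proofs of their formulas~\cite[Remark~6.4]{HLL}. Each step leading to \eqref{eqn:bij} is an explicit bijection, and nothing is subtracted or divided. This answers their question for the first equality of Theorem~\ref{thm:pp}, with the denominator cleared.
\end{remark}

\begin{remark}
We do not have an equally direct bijection for Theorem~\ref{thm:syt}. Uncrowding a standard tableau does not shift $\comaj^{+1}$ by a constant. For instance, the step
\[
\begin{ytableau}1{,}2&3\\4&5\end{ytableau}\ \to\ \begin{ytableau}1&3\\2{,}4&5\end{ytableau}
\]
changes $\comaj^{+1}$ from $3$ to $4$, whereas Theorem~\ref{thm:all} calls for a drop of $1$. This is why we pass to reverse plane partitions before bumping. It would be interesting to prove Theorem~\ref{thm:all} by a simple bijection on standard tableaux.
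\end{remark}

\begin{thebibliography}{99}

\bibitem{Buch} A.~S. Buch. A Littlewood--Richardson rule for the $K$-theory of Grassmannians. \emph{Acta Math.}, 189:37--78, 2002.

\bibitem{CHHM} M.~Chan, S.~Haddadan, S.~Hopkins, and L.~Moci. The expected jaggedness of order ideals. \emph{Forum Math. Sigma}, 5:e9, 2017.

\bibitem{CLPT} M.~Chan, A.~L\'opez Mart\'in, N.~Pflueger, and M.~Teixidor i Bigas. Genera of Brill--Noether curves and staircase paths in Young tableaux. \emph{Trans. Amer. Math. Soc.}, 370:3405--3439, 2018.

\bibitem{CP} M.~Chan and N.~Pflueger. Combinatorial relations on skew Schur and skew stable Grothendieck polynomials. \emph{Algebr. Comb.}, 4:175--188, 2021.

\bibitem{DHPP} C.~Defant, S.~Hopkins, S.~Poznanovi\'c, and J.~Propp. Homomesy via toggleability statistics. \emph{Comb. Theory}, 3(2), Paper No.~14, 2023. arXiv:2108.13227.

\bibitem{Gabriel} P.~Gabriel. Auslander--Reiten sequences and representation-finite algebras. In \emph{Representation Theory I}, Lecture Notes in Math. 831, pages 1--71. Springer, 1980.

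\bibitem{GPT} A.~Garver, R.~Patrias, and H.~Thomas. Minuscule reverse plane partitions via quiver representations. \emph{Selecta Math. (N.S.)}, 29, 2023.

\bibitem{HLL} S.~Hopkins, A.~Lazar, and S.~Linusson. On the $q$-enumeration of barely set-valued tableaux and plane partitions. \emph{European J. Combin.}, 113, 2023. arXiv:2106.07418.

\bibitem{LL} A.~Lazar and S.~Linusson. Set-valued Catalan combinatorics. arXiv:2410.04860, 2024.

\bibitem{Lenart} C.~Lenart. Combinatorial aspects of the $K$-theory of Grassmannians. \emph{Ann. Comb.}, 4:67--82, 2000.

\bibitem{Proctor} R.~A. Proctor. Bruhat lattices, plane partition generating functions, and minuscule representations. \emph{European J. Combin.}, 5:331--350, 1984.

\bibitem{RTY} V.~Reiner, B.~E. Tenner, and A.~Yong. Poset edge densities, nearly reduced words, and barely set-valued tableaux. \emph{J. Combin. Theory Ser. A}, 158:66--125, 2018.

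\bibitem{Rush} D.~B. Rush. On order ideals of minuscule posets III: The CDE property. arXiv:1607.08018, 2016.

\bibitem{EC1} R.~P. Stanley. \emph{Enumerative Combinatorics, Volume 1}. Cambridge University Press, second edition, 2012.

\bibitem{EC2} R.~P. Stanley. \emph{Enumerative Combinatorics, Volume 2}. Cambridge University Press, 1999.

\bibitem{Stembridge} J.~R. Stembridge. On the fully commutative elements of Coxeter groups. \emph{J. Algebraic Combin.}, 5:353--385, 1996.

\end{thebibliography}

\end{document}
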